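# Aging and the asymmetry of learning and forgetting in the electron glass

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the conductance of a model electron glass under gate-voltage histories of arbitrary amplitude. The slow degrees of freedom are interacting two-state units with independent, broadly distributed barriers. To leading order in the inverse width of the distribution, the response is a sum of logarithms of internal clocks. We prove an error bound that is independent of sample size for short-range interactions at any temperature, below a percolation threshold, and for weak dipolar interactions. Although linear superposition fails, the aging function $P(t/t_w)$ determines the response to every sequence of pulses. In particular, the forgetting slope under periodic gating is a logarithmic derivative of $P$. In a statistically symmetric sample, the shift of the extrapolated erasure time equals an integral of the learning–forgetting asymmetry over the duty fraction. These relations have no adjustable parameters, and they can fail when units share a barrier.

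## I. Introduction

The conductance of an Anderson insulator relaxes logarithmically after a change of gate voltage. If the gate is moved from an old value $v_o$ to a new value $v_n$ for a time $t_w$ and then restored, the excess conductance is a function $P(t/t_w)$. This is called simple aging [1].

Ovadyahu and Pollak [2] asked whether simple aging requires symmetric dynamics in the two states. They switched the gate periodically and measured two logarithmic slopes: $q_L$ for learning the new state and $q_F$ for forgetting the old one. At large amplitude they found $q_F>q_L$. Simple aging survived, but the logarithmic part of $P$ extrapolated to zero at a time $t^*>t_w$. They gave no quantitative relation between these observations.

Later theories treat small amplitudes or independent units. Amir, Oreg and Imry [3,4] neglected the change of the relaxation modes with gate voltage. They obtained $P(u)\propto\ln(1+1/u)$ and a linear superposition rule, which gives $q_F=q_L$ and $t^*=t_w$. Grenet et al. [5] found the same curve for independent units, and noted that a fixed ratio of backward to forward relaxation times shifts $t^*$ without spoiling simple aging. Grenet and Delahaye [6] extended linear superposition empirically to young samples. For independent oxide traps, the response to general waveforms is computed from maps of capture and emission times [7].

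In this paper we allow both interactions and arbitrary amplitude. Theorem 1 gives the response to a general history, with a controlled error. Theorem 2 derives from it a nonlinear superposition law and the relations

$$
q_F(\theta)=-uP'(u)\Big|_{u=(1-\theta)/\theta},\qquad
q\ln\frac{t^*}{t_w}=\int_0^1\big[q_F(\theta)-q_L(\theta)\big]\frac{d\theta}{\theta}.
$$

Here $\theta$ is the fraction of each period spent at $v_n$, and $q$ is the slope after a single step. The second relation assumes a statistical symmetry stated below. To our knowledge both theorems are new.

## II. Model

Following the fluctuator picture [8], we describe the slow rearrangements by spins $\sigma_i=\pm1$ on a finite set $\Lambda$. In units of $k_BT$ the energy at gate voltage $v$ is

$$
H_v=-\sum_{i<j}J_{ij}\sigma_i\sigma_j-\sum_i h_i(v)\sigma_i .
$$

Spin $i$ flips at rate $\lambda_i c_i(\sigma,v)$. The factors $c_i$ obey detailed balance and lie in $[1/b,b]$ for some $b\ge1$. Their dependence on $v$ is arbitrary, and $b$ may be large.

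The variables $y_i=\ln\lambda_i$ are independent, with a common density $\rho$ satisfying

$$
\rho\le 1/W,\qquad |\rho'|\le 1/W^2,\qquad W\ge1 .
$$

The unit of time lies in the experimental window. The *fast* set is $S=\{i:y_i>0\}$, and $x=\mathrm{Prob}(y_i>0)$.

The conductance $g(\sigma,v)$ is a weighted average of functions bounded by 1, each involving at most $a$ spins. We write $G$ for its mean over the dynamics and the $y_i$. The initial configuration $\eta$ is independent of the $y_i$. Our bounds are uniform in $\eta$, $J$ and $h$, so these may be averaged too.

We treat three regimes.

**(a)** There are $N$ spins with arbitrary couplings, at any temperature.

**(b)** $\Lambda\subset\mathbb Z^d$, and $J_{ij}$ and $c_i$ have finite range. The temperature is arbitrary. We require $0<x<x_c$, where $x_c$ is the site-percolation threshold of the graph joining sites within that range.

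**(c)** The rates are $c_i=\omega_i(v)\,\varphi\big(2\sigma_i[h_i(v)+\sum_jJ_{ij}\sigma_j]\big)$, where $|\varphi^{(l)}|\le l!\,\chi^l\varphi$ for all $l\ge1$ and some constant $\chi$. With $w_{ij}=4\chi|J_{ij}|$, we require for some $0<\alpha<1$ that

$$
\sup_i\sum_j w_{ij}^{\alpha}\le\frac1{24}. \tag{1}
$$

Regime (c) includes heat-bath rates, the phonon rate $\varphi(E)=E/(e^E-1)$, and weak $1/r^3$ couplings in a film. It places no condition on $x$, and (1) does not restrict the gate amplitude.

A *history* consists of $M$ dwells at voltages $v_l$ with durations $d_l$. They are numbered backward, so the measurement is made at the end of dwell 1. Sweeps are represented by staircases. We choose $L\ge1$ such that $M$, $\sum_l d_l$ and $1/d_1$ are all at most $e^L$.

Finally, we attach an effective two-state unit to each site $i$. Let $\pi$ be the Gibbs measure at $v$ on $S\cup\{i\}$, with all other spins fixed at $\eta$. Define

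$$
p_i(v)=\pi(\sigma_i=+),\quad
k_i(v)=\pi(c_i|+)+\pi(c_i|-),\quad
\Delta_i(v)=\pi(g|+)-\pi(g|-),
$$

where the conditioning is on $\sigma_i$. These quantities do not depend on $y_i$, and $2/b\le k_i\le2b$. We write

$$
\langle X\rangle=\rho(0)\sum_i\mathbb E X_i
$$

and drop the index $i$ inside the brackets.

## III. Results and discussion

Unit $i$ keeps its own clock. The reading of this clock since the start of dwell $l$ is

$$
K_{i,l}=\sum_{j\le l}k_i(v_j)\,d_j .
$$

Put $p_{i,l}=p_i(v_l)$ for $l\le M$, and $p_{i,M+1}=m_i^0=(1+\eta_i)/2$.

**Theorem 1.** *In each of the three regimes,*

$$
G=G_0(v_1)-\Big\langle\Delta(v_1)\sum_{l=1}^M(p_{l+1}-p_l)\ln K_l\Big\rangle+O\!\left(\frac{L^2}{W^2}\right), \tag{2}
$$

*where $G_0$ depends on the history only through $v_1$. Also, $\sum_i\mathbb E|\Delta_i|$ is bounded. The constants are $O(N^5)$ in regime (a) and independent of $\Lambda$ in regimes (b) and (c).*

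The history-dependent term is of order $1/W$. The proof uses the familiar separation of fast and frozen variables for widely spread rates [9]. The main task is to bound the error uniformly in the volume. Below, $C$ denotes constants independent of $\Lambda$, $W$ and the history.

By linearity, assume that $|g|\le1$ and that $g$ depends on a set $A$ with $|A|\le a$. Let $F$ be the mean of $g$ at fixed $y_i$. Let $\Phi$ be its Gibbs mean at $v_1$ with the spins outside $S$ fixed at $\eta$. Let $m_i$ be the final value of the solution of

$$
\dot m=-\lambda_ik_i(v)\,[m-p_i(v)],\qquad m(0)=m_i^0 .
$$

Define

$$
f_i=\Delta_i(v_1)\big[m_i-p_i(v_1)\mathbf 1_{y_i>0}-m_i^0\mathbf 1_{y_i\le0}\big],\qquad
R=F-\Phi-\sum_if_i .
$$

A fast unit relaxes during the last dwell, and a slow one has little time to move. Hence

$$
|f_i|\le|\Delta_i|\min\{1,\,2b\,e^{L-|y_i|}\}. \tag{3}
$$

**Lemma.** *For $N$ spins, let $z$ be the second smallest of the $|y_i|$, with $z=\infty$ if $N\le1$. Then*

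$$
|R|\le\min\{2N+2,\ e^{CN+L-z/3}\}, \tag{4}
$$

*where $C$ depends only on $b$.*

*Proof.* The first bound is immediate, and $R=0$ for $N\le1$. Let $i$ minimize $|y_i|$, and suppose first that $|y_i|\le z/3$. The slow spins other than $i$ flip with total probability at most $Nb\,e^{L-z}$, so we may freeze them. Within one dwell the generator is then $\mathcal L=\mathcal L_f+\lambda_i\mathcal L_i$, where $\mathcal L_f$ moves the spins of $S\setminus\{i\}$.

At fixed $\sigma_i$, detailed balance implies that the Gibbs weights of these spins are within a factor $b^{2N}$ of uniform. Comparing Dirichlet forms with the random walk on the hypercube shows that $\mathcal L_f$ has a gap of at least $2b^{-4N-1}e^z$. Passing from the $L^2$ norm to the supremum norm costs at most $(2b^2)^{N/2}$. Thus, whenever $\pi(\psi|\sigma_i)=0$,

$$
\int_0^\infty\|e^{t\mathcal L_f}\psi\|\,dt\le\varepsilon\|\psi\|,\qquad \varepsilon=e^{CN-z}. \tag{5}
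$$

The integrand is nonincreasing, so it is at most $\varepsilon\|\psi\|/t$. Duhamel's formula and $\|\mathcal L_i\|\le2b$ give

$$
\|e^{t\mathcal L}\psi\|\le\|e^{t\mathcal L_f}\psi\|+2b\lambda_i\varepsilon\|\psi\|. \tag{6}
$$

Detailed balance also gives $\pi(c_i|-)=k_ip_i$. Therefore $\tilde m=\mathrm{Prob}(\sigma_i=+)$ obeys

$$
\dot{\tilde m}=-\lambda_ik_i(\tilde m-p_i)+\lambda_i\,\mathbb E\psi,\qquad
\psi=\pi(\sigma_ic_i|\sigma_i)-\sigma_ic_i .
$$

Integrating (6) over each dwell yields $|\tilde m-m_i|\le C\varepsilon e^L(1+\lambda_i)^2$ at the final time. Applying (6) to $g-\pi(g|\sigma_i)$ in the last dwell shows that, with an error of the same size,

$$
F=\pi(g|-)+\Delta_im_i=\Phi+f_i .
$$

Since $\lambda_i\le e^{z/3}$, and the other $f_j$ are controlled by (3), we obtain (4).

If $|y_i|>z/3$, freeze all slow spins and apply (5) to all of $S$, with $z/3$ in place of $z$. This gives $|F-\Phi|\le e^{CN+L-z/3}$, and (3) bounds every $f_j$. ∎

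*Proof of Theorem 1.* A union bound over pairs gives $\mathrm{Prob}(z\le s)\le2N^2s^2/W^2$. Hence for $U\ge1$,

$$
\mathbb E\min\{1,e^{U-z/3}\}=\int_0^\infty e^{-s}\,\mathrm{Prob}(z\le3U+3s)\,ds\le\frac{CN^2U^2}{W^2}. \tag{7}
$$

We now bound $\mathbb E|R|$ and $\sum_i\mathbb E|\Delta_i|$ in each regime.

*Regime (a).* Equations (4) and (7) give $\mathbb E|R|\le CN^5L^2/W^2$. Also $\sum_i|\Delta_i|\le2N$.

*Regime (b).* Put $\delta=(x_c-x)/2$, and call site $i$ open if $y_i>-\delta W$. This has probability between $x$ and $x+\delta<x_c$. Let $\mathcal C$ consist of $A$ and all open clusters that meet or neighbor $A$. Subcritical cluster sizes have an exponential tail [10], so all moments of $|\mathcal C|$ are bounded uniformly in $\Lambda$.

The outer boundary $\partial\mathcal C$ is closed. Until one of its spins flips, $\mathcal C$ evolves as an isolated system. The probability of such a flip, and the sum of $|f_i|$ over $\partial\mathcal C$, are each at most

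$$
C|\mathcal C|\min\{1,e^{L-\delta W}\}\le C|\mathcal C|L^2/W^2 .
$$

The boundary contains no fast spins, so the Gibbs measures factorize across it. Thus $\Phi$ and the $f_i$ with $i\in\mathcal C$ equal those of the isolated system, while $\Delta_i=0$ outside $\mathcal C\cup\partial\mathcal C$.

Given $\mathcal C$, its variables $y_i$ are independent with densities at most $1/(xW)$. The estimate of regime (a) therefore gives $\mathbb E|R|\le C\,\mathbb E|\mathcal C|^5L^2/W^2$. Moreover, $\sum_i\mathbb E|\Delta_i|\le C\,\mathbb E|\mathcal C|$.

*Regime (c).* We use a backward exploration of the kind developed for perfect simulation [11]. Expand $\varphi$ in the couplings. The rate at which spin $i$ is set to the value $s$ becomes

$$
\beta_s\Big[1+\sum_\gamma\tau_\gamma\sigma_\gamma\Big]
=\beta_s\Big[1-\sum_\gamma|\tau_\gamma|+\sum_\gamma2|\tau_\gamma|\mathbf 1_{\tau_\gamma\sigma_\gamma>0}\Big].
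$$

Here $\beta_s=\lambda_i\omega_i\varphi(-2sh_i)$, the sum runs over nonempty words $\gamma=(j_1,\dots,j_l)$, and $\sigma_\gamma=\sigma_{j_1}\cdots\sigma_{j_l}$. The coefficients satisfy $2|\tau_\gamma|\le w_{ij_1}\cdots w_{ij_l}$, so $\sum_\gamma|\tau_\gamma|<1$ by (1).

The dynamics can thus be built from independent Poisson events of two kinds. A *blind* event sets $\sigma_i=s$. A *query* with word $\gamma$ does so only if $\tau_\gamma\sigma_\gamma>0$. Given the time and site of an event, the probability that it queries $\gamma$ is at most $w_{ij_1}\cdots w_{ij_l}$. This bound is independent of the $\lambda$'s and the voltage.

Explore backward from the measurement, with the sites of $A$ active. A blind event deactivates its site. A query at an active site keeps it active and activates the sites of its word. Let $\mathcal T$ be the set of sites that are ever active.

Record the exploration as a forest rooted at $A$. A node at $i$ that meets a query has children at $i,j_1,\dots,j_l$, the first of which takes its place. A node is a leaf if it meets a blind event, reaches the initial time, or duplicates an active site. By successive conditioning, the probability of a given forest is at most its weight, defined as the product of the $w_{ij}$ over all its queries. Let $w(B)$ be the total weight of forests whose sites include $B$, capped at 1. Then $\mathrm{Prob}(B\subset\mathcal T)\le w(B)$.

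We claim that

$$
\sum_B3^{|B|}w(B)^\alpha\le8^{|A|}. \tag{8}
$$

Use $(\sum\text{weight})^\alpha\le\sum\text{weight}^\alpha$. Summing $3^{|B|}$ over the subsets of a forest's sites costs at most a factor 4 per root and per letter. Let $Z_h$ be the supremum over root sites of the sum of $4^{\text{letters}}\,\text{weight}^\alpha$ over trees of height at most $h$. Condition (1) gives

$$
Z_0=1,\qquad Z_{h+1}\le1+\sum_{l\ge1}6^{-l}Z_h^{\,l+1}.
$$

By induction $Z_h\le2$, which proves (8).

For $D\subset\Lambda$, let a subscript $D$ denote the system with all spins outside $D$ frozen at $\eta$. Set $f_{i,D}=0$ for $i\notin D$. For any such quantity define

$$
X^B=\sum_{D\subset B}(-1)^{|B\setminus D|}X_D,\qquad\text{so that}\qquad X_\Lambda=\sum_BX^B .
$$

Run all these systems with the same events. The final value of $g$ depends on $D$ only through $D\cap\mathcal T$. The alternating sum therefore vanishes unless $B\subset\mathcal T$, and $|F^B|\le2^{|B|}w(B)$ for all values of the $y_j$.

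By (3) and (4), $\Phi_D$ is the limit of $F_D$ as all $|y_j|\to\infty$ with their signs fixed. Likewise, $\Phi_D+f_{i,D}$ is the limit in which $y_i$ alone is held fixed. Both limits inherit the bound on $F^B$. Combining this with (4), for $n=|B|\ge1$,

$$
|R^B|\le2^n\min\big\{(2n+2)\,w(B),\ e^{Cn+L-z(B)/3}\big\},
$$

where $z(B)$ is the second smallest $|y_j|$ in $B$. Equation (7) now gives

$$
\mathbb E|R^B|\le\frac{C2^nn^3w(B)\,[n+L-\ln w(B)]^2}{W^2}\le\frac{C3^nw(B)^\alpha L^2}{W^2}.
$$

Summing with (8) yields $\mathbb E|R|\le CL^2/W^2$.

Finally, $\Delta_i$ is the limiting change of $F$ on reversing $\eta_i$, with spin $i$ frozen and all other $|y_j|\to\infty$. This reversal matters only if $i\in\mathcal T$. Thus $|\Delta_i|\le2w(\{i\})$, which is summable by (8).

*The leading term.* In all three regimes it remains to compute $\sum_i\mathbb Ef_i$. Solving for $m_i$ gives

$$
f_i=\Delta_i(v_1)\sum_{l=1}^M(p_{i,l+1}-p_{i,l})\big[e^{-\lambda_iK_{i,l}}-\mathbf 1_{\lambda_i\le1}\big].
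$$

By (3) and $|\rho'|\le W^{-2}$, replacing $\rho(y_i)$ by $\rho(0)$ costs at most $CL^2W^{-2}\sum_i\mathbb E|\Delta_i|$. Now use

$$
\int_0^\infty\big(e^{-\lambda K}-\mathbf 1_{\lambda\le1}\big)\frac{d\lambda}{\lambda}=-\ln K-\gamma_E ,
$$

where $\gamma_E$ is Euler's constant. The terms containing $\gamma_E$ telescope. This proves (2), with $G_0=\mathbb E\Phi-\gamma_E\langle\Delta(v_1)[m^0-p(v_1)]\rangle$. ∎

We turn to the experiments, for which there are two natural preparations.

1. The sample is in equilibrium at $v_o$. The quantities $\Delta_i$, $p_i$ and $k_i$ involve $\eta$ only outside $S\cup\{i\}$. Conditional averaging therefore replaces $m_i^0$ by $p_i(v_o)$.
2. The sample is quenched and held at $v_o$ for a time $t_0$ much longer than the subsequent run, of duration $t_1$. The earliest term in (2) is then constant up to $O(t_1/t_0W)$ and can be absorbed in $G_0$. Here $L$ must also cover $t_0$.

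In both cases (2) applies to the run with $p_{M+1}=p(v_o)$. From now on all equalities refer to this leading term. Subscripts $o$ and $n$ indicate the voltage.

A single step to $v_n$ gives $G=\text{const}-q\ln t$, with $q=\langle\Delta_n(p_o-p_n)\rangle$. A single pulse of length $t_w$ gives, a time $t$ after it ends, the excess conductance $\Delta G=P(t/t_w)$, where

$$
P(u)=\int\ln\Big(1+\frac ru\Big)\,d\mu(r),\qquad
\int\psi\,d\mu=\Big\langle\Delta_o\,(p_n-p_o)\,\psi\Big(\frac{k_n}{k_o}\Big)\Big\rangle . \tag{9}
$$

The signed measure $\mu$ is finite and supported in $[b^{-2},b^2]$. Simple aging thus needs no symmetry between the two states. Let $q_a=\int d\mu$, assumed nonzero. For small $u$ we have $P(u)=q_a\ln[t^*/(ut_w)]+O(u)$, with

$$
q_a\ln(t^*/t_w)=\int\ln r\,d\mu . \tag{10}
$$

Next apply $\nu$ periods of a gate waveform. The readings at a fixed phase define the slopes through $G(v_o)\simeq\text{const}+q_F\ln\nu$ and $G(v_n)\simeq\text{const}-q_L\ln\nu$. For a square wave we write $q_F(\theta)$ and $q_L(\theta)$.

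We call the ensemble *mirror symmetric* if the joint law of $H$, the $c_i$, $g$ and $\eta$ is invariant under $v\mapsto v_o+v_n-v$. The equality of single-step slopes for the two directions of switching [2] motivates this hypothesis. It holds for a statistically symmetric sample quenched from infinite temperature. It need not hold after full equilibration, when the frozen spins remember $v_o$.

**Theorem 2.**

*(i) Apply any sequence of pulses from $v_o$ to $v_n$, numbered backward, and measure at $v_o$. Let $t_j$ be the total time spent at $v_o$ since pulse $j$. Let $s_j$ be the total length of pulses $1,\dots,j$, with $s_0=0$. Then, with $P(\infty)=0$,*

$$
\Delta G=\sum_j\Big[P\Big(\frac{t_j}{s_j}\Big)-P\Big(\frac{t_j}{s_{j-1}}\Big)\Big]. \tag{11}
$$

*(ii) For a square wave, with $u=(1-\theta)/\theta$,*

$$
q_F(\theta)=-uP'(u). \tag{12}
$$

*(iii) If the ensemble is mirror symmetric, then $q_a=q$ and*

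$$
q_F(\theta)+q_L(1-\theta)=q, \tag{13}
$$

$$
q\ln\frac{t^*}{t_w}=\int_0^1\big[q_F(\theta)-q_L(\theta)\big]\frac{d\theta}{\theta}. \tag{14}
$$

*Furthermore, $q_F(\theta)=q_L(\theta)$ for all $\theta$ if and only if*

$$
P(u)-P(1/u)=-q\ln u\quad\text{for all }u>0. \tag{15}
$$

*The sum rule $q_F+q_L=q$ also holds at any sweep rate, provided the waveform distributes its time symmetrically about $(v_o+v_n)/2$.*

*Proof.* In (2), pulse $j$ contributes

$$
\int\ln\frac{t_j+rs_j}{t_j+rs_{j-1}}\,d\mu(r).
$$

By (9) this is the $j$th term of (11), which proves (i).

For a general periodic waveform, sum (2) by parts:

$$
G-G_0=\Big\langle\Delta(v_1)\Big[(p_1-p_o)\ln K_1+\sum_{l\ge2}(p_l-p_o)\ln\frac{K_l}{K_{l-1}}\Big]\Big\rangle .
$$

The $j$th period before the measurement contributes $(\bar p-p_o)/j+O(j^{-2})$ to the square bracket, where

$$
\bar p=\frac{\oint k\,p\,dt}{\oint k\,dt}.
$$

Since $\sum_i\mathbb E|\Delta_i|$ is bounded, we may sum over $j$ and average. This gives

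$$
q_F=\langle\Delta_o(\bar p-p_o)\rangle,\qquad q_L=\langle\Delta_n(p_o-\bar p)\rangle . \tag{16}
$$

For a square wave, $\bar p-p_o=(p_n-p_o)\,r/(r+u)$ with $r=k_n/k_o$. Hence $q_F=\int r\,d\mu/(r+u)=-uP'(u)$, proving (ii).

Mirror symmetry exchanges the expressions for $q_a$ and $q$. It also maps $q-q_L=\langle\Delta_n(\bar p-p_n)\rangle$ to the forgetting slope of the reflected waveform. This proves (13) and the sum rule at finite sweep rate. It follows that

$$
\frac{q_F(\theta)-q_L(\theta)}{\theta}=\int\Big[\frac{r}{1-\theta+\theta r}-\frac{1}{\theta+(1-\theta)r}\Big]d\mu .
$$

The integral of the bracket over $\theta$ is $(r\ln r-\ln r)/(r-1)=\ln r$. Together with (10) this gives (14).

Finally, $P(u)-P(1/u)+q\ln u$ vanishes at $u=1$. By (12) and (13), its derivative with respect to $\ln u$ is $q_L(\theta)-q_F(\theta)$. This proves the equivalence with (15). ∎

Theorem 2 answers, within the model, the question raised in Ref. [2]. Symmetry of learning and forgetting is equivalent to the reflection property (15) of the aging function, while the $t/t_w$ collapse holds with or without it. If forgetting is faster than learning at every duty fraction and $q>0$, then (14) forces $t^*>t_w$. This agrees with the trend observed at $\theta=1/2$. The linear theory [3,4] is recovered when $\mu$ is concentrated at $r=1$.

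A single duty fraction suffices when the rate ratios are close to 1. At $\theta=1/2$ we have $q_F-q_L=\int\tanh(\tfrac12\ln r)\,d\mu$. The inequality $|s-2\tanh(s/2)|\le|s|^3/12$ then gives

$$
\Big|q\ln\frac{t^*}{t_w}-2(q_F-q_L)\Big|\le\frac1{12}\int|\ln r|^3\,d|\mu| .
$$

Equations (12) and (14) refer to sudden switching, and finite sweeps add an asymmetry of their own. To isolate it, take a mirror-symmetric ensemble with $k_i$ independent of $v$. Let uniform sweeps occupy a fraction $f$ of the period, with equal dwells at the two ends. Let $\bar q$ be the mean of $\langle\Delta_o[p(v)-p_o]\rangle$ over the swept interval. Equation (16) and the sum rule give

$$
q_F-q_L=f\,(2\bar q-q).
$$

If this mean is taken over a profile that saturates well inside the interval, then $\bar q\to q$ and $q_F/q_L\to(1+f)/(1-f)$. The asymmetry can therefore grow with amplitude at fixed $f$ even without interactions. Such growth does not by itself establish the destruction of correlations proposed in Ref. [2].

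Equation (12) offers a more selective test. Interactions alter $p$, $k$ and $\Delta$ but preserve this identity, whereas a shared barrier can break it. To see this, take two uncoupled heat-bath spins with the same field and the *same* $\lambda$. Put $n_i=(1+\sigma_i)/2$ and

$$
g(\sigma,v_o)=-(n_1-p_n)(n_2-p_n).
$$

After a pulse of unit length, each spin retains the fraction $\zeta=(1-e^{-\lambda})e^{-\lambda u}$ of its full displacement. With $q_a=\rho(0)(p_n-p_o)^2$,

$$
P(u)=q_a\int_0^\infty(2\zeta-\zeta^2)\frac{d\lambda}{\lambda}=q_a\ln\frac{4(u+1)^3}{u(2u+1)^2}.
$$

After $\nu$ periods of unit length, the retained fraction is $\theta$ for $1/\nu\ll\lambda\ll1$. Thus $q_F=q_a(2\theta-\theta^2)$. Simple aging holds, with $t^*=4t_w$, but

$$
q_F(1/2)=\tfrac34\,q_a,\qquad -P'(1)=\tfrac56\,q_a .
$$

A measured violation of (12), extrapolated to fast sweeps and larger than the finite-$W$ corrections, would therefore exclude independent barriers on two-state units in the regimes treated here.

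The theory has limits. It does not cover strong long-range coupling in an infinite sample, or a barrier through which several electrons pass in succession. It is asymptotic in $W$, with error constants that grow with $b$, so it does not describe the loss of collapse at the strongest drives. We have made no numerical comparison with data.

In summary, we obtained the response of an interacting glass with broad independent barriers to gate histories of any amplitude, with an error bound that is uniform in the volume in regimes (b) and (c). One aging curve determines the response to every two-level pulse sequence and the forgetting slope at every duty fraction. Under mirror symmetry it also determines the learning slope, and the shift of the erasure time is the integrated asymmetry between the two slopes.
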